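# Sharp separation thresholds for Taylor–Couette–Poiseuille flow with an arbitrary gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma and Wang showed, in a narrow-gap model with almost equal rotation rates, that a weak axial flow postpones the appearance of Taylor vortices beyond the first bifurcation. We prove a sharp separation theorem for the exact axisymmetric Navier–Stokes equations, for every radius ratio and every Rayleigh-unstable co-rotation ratio. It covers steady flows and travelling waves. The shift in Taylor number is quadratic in the axial Reynolds number. The proof rests on an exact normal form for the stream function and needs no numerically computed eigenfunction.

## 1. Known results and what is new

A viscous fluid fills the gap between coaxial cylinders with radii $r_1<r_2$ and angular velocities $\Omega_1,\Omega_2$. Put $\eta=r_1/r_2$ and $\mu=\Omega_2/\Omega_1$. An axial flow of small strength $\gamma$ is imposed, with axial wall speed $\gamma W_0\ge0$.

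The best separation result known to me is that of Ma and Wang [1, Theorems 5.5 and 6.2], based on their geometric theory [2]. On at least one branch bifurcating from Couette–Poiseuille flow, vortices appear only at a second Taylor number. They separate from the walls if $W_0=0$ and from the interior if $W_0>0$. That result concerns long cylinders, $\eta$ and $\mu$ close to 1, and a model with the curvature terms deleted. Its proof treats the leading term of the bifurcated solution, using a numerically computed eigenfunction.

Without axial flow, bifurcation for arbitrary gaps is due to Velte [3] and Yudovich [4]. Its type is reduced to the sign of a Landau constant in [5], where the vortex pattern is described for narrow gaps. Recent work treats the small-gap limit [6] and the rigidity of the basic spiral flows [7]. These papers do not determine separation thresholds.

The following results are new.

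1. Delayed separation along the branch holds for the exact equations, for all $0<\eta<1$ and $0\le\mu<\eta^2$. This includes a fixed outer cylinder. The threshold is sharp, and its distance from the bifurcation point is $\mathrm{const}\cdot\gamma^2+O(\gamma^3)$ (Theorem A). This corrects the linear law stated in [1, Remark 5.7].
2. The threshold also governs steady solutions of arbitrary size (Theorem B).
3. In the regime of [1], the complete vortex pattern holds for the exact equations, and the undelayed alternative (2b) of the theorems in [1] does not occur. The two walls can have different thresholds (Theorem C).
4. The rule that the first vortex forms at the wall when $W_0=0$ is false in general (Theorem D).

For wide gaps I do not prove stability of the branch or determine the sign of the Landau constant $\ell$. It is positive in the cases computed by Davey [8]. Theorems A, B and D do not depend on this sign.

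## 2. Setting and results

Take the gap width and the viscosity to be 1. Put
$$x=r-r_1\in[0,1],\quad \delta=1/r_1,\quad \rho=1+\delta x,\quad s=\int_0^x\rho,\quad S=s(1),$$
$$b=(1-\mu/\eta^2)/S,\qquad \omega=(1-bs)/\rho^2,\qquad T=2b\,\Omega_1^2r_1 .$$
Then $T$ is the Taylor number of [1], and $0<\omega\le1$ on $[0,1)$. Write the radial, axial and azimuthal velocities as
$$-\Psi_z/\rho,\qquad \Psi_x/\rho,\qquad \Omega_1r_1(1-bs+b\theta)/\rho .$$
Let $D=\rho\,\partial_x\rho^{-1}\partial_x=\rho^2\partial_s^2$, $E=D+\partial_z^2$ and $J(f,g)=(f_xg_z-f_zg_x)/\rho$. The equations for azimuthal vorticity and angular momentum are exactly
$$\begin{aligned}\partial_tE\Psi+\rho^2J(\Psi,\rho^{-2}E\Psi)&=E^2\Psi-T(\omega+b\rho^{-2}\theta)\theta_z,\\ \partial_t\theta+J(\Psi,\theta)+\Psi_z&=E\theta .\end{aligned}\tag{1}$$
We also allow the limiting values $\delta=0$ and $b=0$. The regime of [1] has $(\delta,b)\to(0,0)$.

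Let $P$ solve $(\rho^2P_s)_s=-2$ and vanish on both walls. Put $W=W_0+P$ and $\Psi_0=\int_0^x\rho W$. Couette–Poiseuille flow is $\Psi=\gamma\Psi_0$, $\theta=0$. Throughout, $W_0$ ranges over a fixed bounded interval $[0,\bar W]$, and a prime means $\partial_x$.

Write $\Psi=\gamma\Psi_0+\psi$ and $U=(\psi,\theta)$. We impose $\psi=\psi_x=\theta=0$ on both walls, so the axial flux is prescribed. We consider two axial conditions.

- **(E)** $\psi=\psi_{zz}=\theta_z=0$ at $z=0,L$. These are the end conditions of [1]. We seek steady flows and set $c=0$.
- **(P)** $U$ is $2L$-periodic in $z$. We seek travelling waves $U(x,z-ct)$.

Let $M=k^2-D$ and $\langle f,g\rangle=\int_0^1fg\,dx/\rho$. By Section 3, for every $k>0$ there is a principal eigenvalue $\Lambda=k^2T_0(k)$ with positive solutions of
$$M^2\phi=\Lambda\omega g,\quad Mg=\phi;\qquad M^2\phi^*=\Lambda g^*,\quad Mg^*=\omega\phi^* .\tag{2}$$
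Here $\phi,\phi',g$ and their starred versions vanish on the walls, and $\int\phi=1$.

Call $L$ *regular* if $T_0$ has a unique minimiser $k=K\pi/L$ on $(\pi/L)\mathbb N$ and
$$d(k):=\langle M\phi,\phi^*\rangle+\Lambda\langle g,g^*\rangle\ne0 .$$
By Lemma 3, all $L>0$ outside a locally finite set are regular. Fix a regular $L$ and put
$$T_*=T_0(k),\qquad e=(\phi\sin kz,\,-kg\cos kz),$$
$$q=\frac{\phi'}{\rho W},\qquad \kappa_\pm=\frac1{\max_{[0,1]}(\pm q)}>0 .$$
When $W_0=0$, $q$ is extended to the walls by continuity.

**Proposition 1.** For small $(\epsilon,\gamma)$ there is an analytic family of solutions $U=\epsilon\,(e+O(|\epsilon|+|\gamma|))$, with speed $c=O(\gamma)$ and Taylor number
$$T=T_c(\gamma)+\ell\epsilon^2+\beta\gamma\epsilon+O\big((|\epsilon|+|\gamma|)^3\big).\tag{3}$$
Here $T_c(\gamma)=T_*+O(\gamma^2)$ is the value at $\epsilon=0$. The constant $\ell$ is the Landau constant of the problem without axial flow. We have $\beta=0$ in case (P), and in case (E) with $K$ even. Up to translation in case (P), the family contains all small nonzero solutions with $(T,c,\gamma)$ near $(T_*,0,0)$.

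As in [1], streamlines are the instantaneous meridional streamlines in the laboratory frame. We use the following terms.

- A *vortex* is a closed streamline bounding a disc.
- A *centre* is an isolated stagnation point where $\Psi$ has a strict local extremum. It is surrounded by vortices.
- A *wall bubble* is a region bounded by a wall segment and one streamline.
- A *loop* is a region bounded by a homoclinic streamline of a nondegenerate saddle.

Wall bubbles and loops are required to contain exactly one stagnation point in their interior, a nondegenerate centre.

**Theorem A (all gaps).** There are $\epsilon_0,\gamma_0>0$ such that the following holds for $0<\gamma<\gamma_0$, in both cases (E) and (P), on each half-branch $0<\pm\epsilon<\epsilon_0$.

(a) *Normal form.* The nodal curves of $\psi$ divide the domain into cells $C_j$ reaching from wall to wall. Call $C_j$ *inner*, with $\sigma_j=1$, if $\psi<0$ there, and *outer*, with $\sigma_j=-1$, otherwise. After a homeomorphism $(x,z)\mapsto(x,\hat z)$,
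$$\Psi=\gamma\Psi_0(x)-\sigma_j|\epsilon|\,\phi_j(x)\,|\sin k\hat z|\quad\text{on } C_j=\{j\pi\le k\hat z\le(j+1)\pi\},\tag{4}$$
where $\phi_j=\phi+O(|\epsilon|+\gamma)$ in every $C^n$ norm.

(b) *Sharp threshold.* There is a number $\epsilon_j$ such that $C_j$ contains a centre if and only if $|\epsilon|>\epsilon_j$. With $\kappa=\kappa_{\sigma_j}$, this amplitude and the corresponding Taylor number $T_j$ satisfy
$$\epsilon_j=\kappa\gamma+O(\gamma^2),\qquad T_j-T_c(\gamma)=(\ell\kappa^2\pm\beta\kappa)\gamma^2+O(\gamma^3).\tag{5}$$
The flow has a vortex if and only if $|\epsilon|>\epsilon_*:=\min_j\epsilon_j$. For $|\epsilon|<\epsilon_*$ it is topologically equivalent to parallel flow.

(c) *Boundary-layer separation.* Let $W_0=0$. Consider the wall $x_w=0$ in an inner cell, or $x_w=1$ in an outer cell. There is a threshold $\epsilon_j^w=\gamma/|q(x_w)|+O(\gamma^2)$ such that the shear on this piece of wall has no zero, one zero or two zeros according as $|\epsilon|$ is below, at or above $\epsilon_j^w$. As $|\epsilon|$ crosses $\epsilon_j^w$, a single wall bubble grows from that zero.

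(d) *Interior separation.* If $W_0>0$, the first stagnation points in each cell are interior. For all but countably many such $W_0$, and $\gamma$ small depending on $W_0$, a single loop is born in $C_j$ at $\epsilon_j$.

Moreover $\ell\ne0$ for almost every $(\eta,\mu,L)$, so the exponent 2 in (5) cannot be increased in general.

Call $T$ *neutral* if the linearised steady problem (E) with $\gamma=0$ has a nonzero solution. The positive neutral numbers form a discrete set $T_*<T_{**}<\cdots$.

**Theorem B (all gaps, solutions of any size).** Consider case (E).

(a) Let $I\subset[0,\infty)$ be compact and contain no neutral number other than $T_*$. For small $\gamma>0$, every nonzero steady solution with $T\in I$ and no vortex lies on one of the two arcs $0<|\epsilon|\le\epsilon_*$ of Theorem A.

(b) Let $T_*<T'<T_{**}$. There is $C$ such that, for small $\gamma>0$ and every $T\in[T_c+C\gamma^2,T']$, nonzero steady solutions exist and all of them have vortices.

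**Theorem C (narrow gaps, exact equations).** Let $L\ge1/3$ be regular for $\delta=b=0$, and let $\delta,b,\gamma,\epsilon_0$ be small.

(a) We have $\ell>0$. In case (P), and in case (E) if $K$ is even or $L$ is large, $T_j>T_c$ for all cells on both half-branches. In all cases this holds on at least one half-branch.

(b) For all $\epsilon_j<|\epsilon|<\epsilon_0$, the cell $C_j$ contains exactly one wall bubble if $W_0=0$, and exactly one loop if $W_0>0$. It has no other interior stagnation points.

(c) If $W_0=0$, $b>0$, and $\delta$ is small depending on $b$, then $\kappa_+<\kappa_-$. Thus for small $\gamma$ separation occurs at the inner wall first.

(d) In case (P), $c>\gamma W_0$. In the frame of the wave every cell contains a centre for every $\epsilon\neq0$, so particles are trapped from onset.

(e) For $T$ near $T_*$, every solution of (1) with initial perturbation in $H^2\times H^1$ converges to $0$ or to a solution from Proposition 1, modulo translations in case (P). The zero solution is unstable for $T>T_c$. If the limit is nonzero and $|\epsilon|\ne\epsilon_j$, then for all large times $C_j$ has the same bubble or loop, or absence of interior stagnation points, as the limit.

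**Theorem D.** Fix any $0<\eta<1$ and $0\le\mu<\eta^2$, and let $W_0=0$. For every sufficiently small regular $L$, and then for small $\gamma$, each outer cell has $\epsilon_j<\epsilon_j^w$. Its first vortex is born in the interior, before the wall shear vanishes.

## 3. The radial eigenfunction

Let $G_2$ invert $M$ with Dirichlet conditions, and let $G_4$ invert $M^2$ with $\phi=\phi'=0$ on both walls. The next lemma and its use go back to [3, 4].

**Lemma 2.** Let $f\ge0$ be continuous and not identically zero. Then $\phi=G_4f$ satisfies $0<\phi\le G_2^2f$ in $(0,1)$, and $\phi''>0$ on both walls.

*Proof.* The function $\zeta=M\phi$ is orthogonal to $\ker M$. This kernel contains a positive function, and functions with a single sign change at any prescribed point. So $\zeta$ changes sign at least twice.

Since $M\zeta\ge0$, the maximum principle shows that every component of $\{\zeta<0\}$ contains an endpoint. Hence $\{\zeta<0\}=[0,a)\cup(a',1]$, and $\phi''=-\zeta>0$ on the walls. On these two intervals, $D\phi=k^2\phi-\zeta$ with zero Cauchy data gives $\phi>0$ off the walls. The maximum principle then gives $\phi>0$ on $[a,a']$. It also gives $\zeta\le G_2f$, so $\phi=G_2\zeta\le G_2^2f$. ∎

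Thus $G_2G_4\omega$ and $G_2\omega G_4$ are compact and strongly positive on the $C^1$ functions vanishing on the walls. By transposition and cyclic permutation they have the same nonzero spectrum. The Krein–Rutman theorem gives (2), where $1/\Lambda$ is the spectral radius and is algebraically simple. Hence $\Lambda$ and the normalised eigenfunctions depend analytically on $(\delta,b,k)$. The eigenfunctions are also analytic in $x\in[0,1]$.

If $\lambda_1>0$ is the first Dirichlet eigenvalue of $-D$, then $\|G_2\|\le(\lambda_1+k^2)^{-1}$ and $\|G_4\|\le(\lambda_1+k^2)^{-2}$. Therefore
$$\Lambda\ge(\lambda_1+k^2)^3.\tag{6}$$

**Lemma 3.** The non-regular lengths form a locally finite subset of $(0,\infty)$.

*Proof.* By (6), $T_0\to\infty$ as $k\to0$ or $k\to\infty$. So, locally in $L$, only finitely many modes compete for the minimum. For $i\ne j$ the analytic function $T_0(i\pi/L)-T_0(j\pi/L)$ is not identically zero, since otherwise $T_0$ would be periodic in $\log k$ and so bounded.

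Differentiating (2) in $k^2$ and pairing with the adjoint solution gives
$$\frac{\partial\Lambda}{\partial(k^2)}\langle\omega g,\phi^*\rangle=2\langle M\phi,\phi^*\rangle+\Lambda\langle g,g^*\rangle<2d(k).$$
By (6) the left side is positive for some $k$. So the analytic function $d$ has isolated zeros. ∎

We now put
$$w=\phi_s,\qquad u=D\phi,\qquad Y=\rho^2P_s,\qquad R=w_s/P_s=u/Y .$$
Since $Y_s=-2$, we have
$$q=\frac wW,\qquad q_s=\frac{P_s}{W}(R-q),\qquad R_s=\frac{Yu_s+2u}{Y^2}.\tag{7}$$
The functions $1,P,w$ are linearly independent, because $w$ vanishes on both walls and changes sign.

The next inequality replaces the numerical wall computation of [1].

**Lemma 4.** If $W_0=0$, then $q'(0)<0$ and $q'(1)<0$ for all $\delta,b,k$.

*Proof.* On a wall $w=P=0$, so Taylor's formula gives $q_s=R_s/2$. We must show that $Yu_s+2u<0$ there.

Let $n=-1$ for the inner wall and $n=1$ for the outer wall. Then $nY<0$ on that wall. Solve $M^2\Xi=0$ with $\Xi=\Xi_s=D\Xi=0$ and $(D\Xi)_s=n$ on the opposite wall. The function $Z=D\Xi-k^2\Xi$ solves $DZ=k^2Z$. It follows successively that $Z$, $\Xi$ and $D\Xi$ are positive and strictly increasing as one moves away from the opposite wall.

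Integration by parts gives the following two identities, with $\Xi,u,Y$ and their derivatives on the left evaluated on the chosen wall:
$$n(u_s\Xi-u\Xi_s)=\langle M^2\phi,\Xi\rangle>0,$$
$$Y\Xi_s+2\Xi=n\int_0^SY\Xi_{ss}\,ds=-n\int_0^SP\,(D\Xi)_s\,ds<0 .$$
Since $u>0$ on the wall by Lemma 2,
$$\Xi\,(Yu_s+2u)=Y(u_s\Xi-u\Xi_s)+u(Y\Xi_s+2\Xi)<0.\qquad∎$$

**Lemma 5.** For all but countably many $W_0>0$, the maximum and the minimum of $q$ are each attained at one point and are nondegenerate.

*Proof.* We treat the maximum; for the minimum, replace $w$ by $-w$. The function $\kappa_+(W_0)=\min_{w>0}(P+W_0)/w$ is concave, hence differentiable off a countable set. Where it is differentiable, all minimisers have the same value of $w$, and therefore of $P$.

The function $P$ has a single critical point $x_m$, which is nondegenerate. So there is an analytic involution $\iota$ of $[0,1]$, exchanging the walls, with $P\circ\iota=P$. A non-unique minimiser satisfies $x\ne x_m$ and $w(x)=w(\iota x)$. This has finitely many solutions, since $w$ has opposite signs near the two walls.

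A degenerate minimiser satisfies $P'=\kappa_+w'$ and $P''=\kappa_+w''$, so $P'w''=P''w'$. This too has finitely many solutions, by linear independence and analyticity.

Each of these finitely many points is exceptional for at most one $W_0$. Indeed $\kappa_+$ is determined by $P'=\kappa_+w'$ if $x\ne x_m$, and by $P''=\kappa_+w''$ if $x=x_m$. Then $W_0=\kappa_+w-P$. ∎

## 4. Proof of Proposition 1

We use the method of Crandall and Rabinowitz [9]. The equations are
$$\mathcal L_TU+\gamma\,\mathcal CU+c\,\mathcal SU+\mathcal N(U,U)=0,\tag{8}$$
where $\mathcal N$ is symmetric bilinear and
$$\begin{aligned}\mathcal L_TU&=(\mathcal A-T\mathcal B)U=(E^2\psi-T\omega\theta_z,\ -E\theta+\psi_z),\\ \mathcal CU&=(-WE\psi_z+\rho(W'/\rho)'\psi_z,\ W\theta_z),\qquad \mathcal SU=(E\psi_z,\ -\theta_z),\\ \mathcal N(U,U)&=(-\rho^2J(\psi,\rho^{-2}E\psi)-Tb\rho^{-2}\theta\theta_z,\ J(\psi,\theta)).\end{aligned}$$

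Let $X$ be the subspace of $W^{4,4}\times W^{2,4}$ given by the boundary conditions. It embeds compactly in $C^3\times C^1$. The operator $\mathcal A:X\to L^4\times L^4$ is an isomorphism. In case (E) this follows by extending $\psi$ oddly and $\theta$ evenly to $2L$-periodic functions. So $\mathcal L_T$ is Fredholm of index zero.

Expand in Fourier series in $z$. The mean mode contributes no kernel, and a mode $k'>0$ contributes only if $|T|\ge T_0(k')$. Hence $\ker\mathcal L_{T_*}$ is spanned by $e$ in case (E), and by $e,e_z$ in case (P). In the $L^2$ product $(\cdot,\cdot)$ with weight $1/\rho$, the cokernel is spanned likewise by
$$e^*=(\phi^*\sin kz,\,-T_*kg^*\cos kz)$$
and, in case (P), by $e^*_z$. Up to a common positive factor,
$$(\mathcal Be,e^*)=\langle\omega g,\phi^*\rangle>0,\quad(\mathcal Se,e_z^*)=-d(k)\neq0,\quad(\mathcal Be,e^*_z)=(\mathcal Se,e^*)=0.\tag{9}$$

Put $U=\epsilon(e+V)$ with $V$ orthogonal to the kernel, and divide (8) by $\epsilon$. By (9), the analytic implicit function theorem gives $V$, $T$ and, in case (P), $c$ as functions of $\epsilon,\gamma$ and the other parameters.

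Conversely, any small solution is, after a translation, $\epsilon e+V'$ with $V'$ orthogonal to the kernel. Equation (8) gives
$$\|V'\|_X\le C(|T-T_*|+|c|+|\gamma|+\|U\|_X)\|U\|_X .$$
If $U\ne0$, then $\epsilon\ne0$ and $V'/\epsilon$ is small. So $U$ belongs to the family.

Uniqueness now gives the symmetries. In case (P), translation by $\pi/k$ shows that $T$ and $c$ are even in $\epsilon$. The reflection $(\psi,\theta)(z)\mapsto(-\psi,\theta)(-z)$ shows that $T$ is even and $c$ is odd in $\gamma$. At $\gamma=0$ the solution is invariant under this reflection, so it also solves (E). In case (E), reflection about $z=L/2$ gives $T(\epsilon,\gamma)=T((-1)^K\epsilon,-\gamma)$. These identities yield (3) and the remaining assertions. ∎

The family is holomorphic and bounded in $X$ for small complex parameters. Elliptic estimates then bound $\psi/\epsilon$ in every $C^n$ norm up to the walls, on sets away from the ends in case (E). Hence $\psi/\epsilon$ is analytic in the parameters in those norms too.

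## 5. Proof of Theorem A

**(a)** Put
$$\chi=\frac{\psi}{\epsilon\,x^2(1-x)^2},\qquad \tilde\phi=\frac{\phi}{x^2(1-x)^2}.$$
By Lemma 2, $\tilde\phi>0$ on the closed interval $[0,1]$. By Taylor's formula the division costs two derivatives. So $\chi=\tilde\phi\sin kz+O(|\epsilon|+\gamma)$ in $C^1$ everywhere, and in every $C^n$ norm near the lines $\cos kz=0$, which avoid the ends.

It follows that for each $x\in[0,1]$ the function $\chi(x,\cdot)$ has one simple zero near each $j\pi/k$ and no others. Between consecutive zeros it has exactly one critical point $Z_j(x)$, which is nondegenerate. Define
$$\phi_j(x)=(-1)^j\psi(x,Z_j(x))/\epsilon .$$
This function is smooth in $(x,\epsilon,\gamma)$, equals $\phi$ at $\epsilon=\gamma=0$, and vanishes with its derivative on the walls.

On the $j$th cell define $\hat z\in[j\pi/k,(j+1)\pi/k]$, increasing with $z$, by
$$|\sin k\hat z|=\chi(x,z)/\chi(x,Z_j(x)).$$
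This is a homeomorphism, and (4) holds.

**Reduction to one variable.** For $0<x<1$, $\Psi_z$ vanishes only on the curves $z=Z_j(x)$. Put $h_j(x)=\Psi(x,Z_j(x))$ and $q_j=\phi_j'/(\rho W)$. Then
$$h_j'=\rho W\,(\gamma-\sigma_j|\epsilon|q_j).\tag{10}$$
Interior stagnation points in $C_j$ correspond exactly to zeros of $h_j'$ in $(0,1)$. The Hessian determinant of $\Psi$ at such a point is $\Psi_{zz}h_j''$.

These zeros are finite in number. Indeed, the combinations of $\phi',\rho P,\rho$ with unit coefficient vector form a compact family of nonzero analytic functions on $[0,1]$. So there is $N$ such that the derivatives of order at most $N$ of such a function never vanish simultaneously. This persists with $\phi_j'$ in place of $\phi'$.

We describe inner cells. For outer cells, exchange the walls and replace $\Psi$ by $\gamma\Psi_0(1)-\Psi$. In an inner cell $\Psi_{zz}>0$ on $Z_j$, and $\Psi\ge h_j(x)$ with equality only on $Z_j$. So centres correspond to local minima of $h_j$, and nondegenerate local maxima of $h_j$ give saddles.

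By (4), the level set $\{\Psi=a\}$ in the cell is
$$|\sin k\hat z|=\frac{\gamma\Psi_0(x)-a}{|\epsilon|\,\phi_j(x)}.\tag{11}$$
The right side is less than 1 exactly where $h_j(x)<a$. We use two sign patterns.

- *Wall pattern.* Let $W_0=0$ and $|\epsilon|q_j(0)>\gamma$. Suppose $h_j'$ has signs $-,+$, with one simple zero, up to and including the point $x_1$ where $h_j$ returns to $0$. With $a=0$, the right side of (11) lies in $(0,1)$ on $[0,x_1)$ and equals 1 at $x_1$. So (11) is a single arc with both ends on the wall, and it bounds a wall bubble.
- *Interior pattern.* Suppose $h_j'$ has signs $+,-,+$, with simple zeros $x_1<x_2$. Take $a=h_j(x_1)<\gamma\Psi_0(x_1)$. Then $h_j$ returns to the value $a$ at some $x_3\in(x_2,1)$. The right side of (11) lies in $(0,1)$ on $(x_1,x_3)$ and equals 1 at both ends. So (11) bounds a loop, with saddle at $x_1$ and centre at $x_2$.

**(b)** We have $q_j=\frac{\phi_j'}{\rho P}\cdot\frac PW$. The first factor is smooth in $(x,\epsilon,\gamma)$ and the second lies in $[0,1]$. Hence $m_j=\max(\sigma_jq_j)$ is Lipschitz in $\epsilon$ and equals $1/\kappa_{\sigma_j}+O(|\epsilon|+\gamma)$, uniformly in $W_0$. For small $\epsilon_0$, the product $|\epsilon|m_j$ is therefore strictly increasing along each half-branch. Define $\epsilon_j$ by $|\epsilon|m_j=\gamma$. With (3), this gives (5).

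If $|\epsilon|\le\epsilon_j$, then $h_j$ is strictly increasing by (10), so $\Psi$ has no interior local extremum in $C_j$. If $|\epsilon|>\epsilon_j$, then $h_j'$ is negative somewhere and positive just to the left of $x=1$. So $h_j$ has an interior local minimum, which gives a centre. Every vortex encloses a local extremum of $\Psi$, so vortices exist exactly when $|\epsilon|>\epsilon_*$.

If $|\epsilon|<\epsilon_*$, there are no interior stagnation points, and (4) is strictly increasing in $x$ for each $\hat z$. Then $(x,z)\mapsto(\Psi,\hat z)$ is a homeomorphism that straightens the streamlines.

**(c)** By (4), the shear on the inner wall is
$$\lim_{x\to0}2\Psi/x^2=P'(0)\big(\gamma-|\epsilon|\,q_j(0)\,|\sin k\hat z|\big).$$
Define $\epsilon_j^w$ by $|\epsilon|q_j(0)=\gamma$. The argument in (b) gives its uniqueness and expansion, and the count of zeros follows.

By Lemma 4, $q_j'<0$ on an interval $[0,x_0]$ independent of $\epsilon$ and $\gamma$. So $h_j'>0$ on $(0,x_0]$ for $|\epsilon|\le\epsilon_j^w$. Just above $\epsilon_j^w$ the wall pattern occurs, and $x_1\to0$ as $|\epsilon|\downarrow\epsilon_j^w$.

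**(d)** For $W_0>0$, $q_j$ vanishes on both walls, so its extrema are interior. For $W_0$ as in Lemma 5, the maximum of $\sigma_jq_j$ remains unique and nondegenerate. So the interior pattern occurs just above $\epsilon_j$. ∎

The claim that $\ell\ne0$ almost everywhere is proved in Section 7.

## 6. Proof of Theorem B

For a steady solution, $J(\Psi,\theta-s)=E(\theta-s)$. After even reflection at the ends, the maximum principle gives $-S\le\theta-s\le0$. Thus $|\theta|\le S$.

Multiply the first equation of (8) by $\psi/\rho$ and the second by $\rho\theta$, and integrate. The Jacobian terms vanish, and the terms with $\gamma$ are absorbed when $\gamma$ is small. The centrifugal term is bounded by $C|\theta_z|$, and it is also the $z$-derivative of a bounded function. Therefore
$$\|\theta\|_{H^1}\le C\|\psi\|_{L^2},\qquad \|\psi\|_{H^2}^2\le CT\min\big(\|\theta\|_{H^1}\|\psi\|_{L^2},\ \|\psi_z\|_{L^2}\big).\tag{12}$$
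For bounded $T$ this gives $\|\psi\|_{H^2}+\|\theta\|_{H^1}\le C\min(1,\|\psi\|_{L^2})$.

The Jacobian in the first equation lies in $W^{-1,3/2}$. Elliptic estimates then give the same bound for $\psi$ successively in $W^{3,3/2}$, $W^{4,3/2}$ and $W^{4,4}$, and for $\theta$ in $W^{2,3/2}$ and $W^{2,4}$. Hence
$$\|U\|_X\le C\min(1,\|\psi\|_{L^2}).\tag{13}$$

**(a)** On the boundary, $0\le\Psi\le\gamma\Psi_0(1)$. If $\Psi$ left this range, Sard's theorem would give a closed regular level curve, which is a vortex. So a solution without vortices has $|\psi|\le C\gamma$, and $\|U\|_X\le C\gamma$ by (13).

For $T\in I$ outside a fixed small neighbourhood of $T_*$, the operator $\mathcal L_T$ is uniformly invertible. Then (8) gives $\|U\|_X\le C\gamma\|U\|_X$, so $U=0$. For $T$ near $T_*$, Proposition 1 and Theorem A(b) apply.

**(b)** Write (8) as $U=T(\mathcal A+\gamma\mathcal C)^{-1}\mathcal BU+O(\|U\|_X^2)$, with compact right side. At $\gamma=0$, $T_*$ is the only characteristic value in $[0,T']$, and it is algebraically simple by (9). The same is then true of $T_c(\gamma)$ for small $\gamma$.

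By Rabinowitz's theorem [10], the continuum of solutions bifurcating from a characteristic value of odd multiplicity is unbounded or meets the trivial line at another characteristic value. It cannot reach $T=0$, by (12). It is bounded over $[0,T']$, by (13). So it reaches $T=T'$, and nonzero solutions exist for every $T\in(T_c,T']$. By (a), (3) and (5), they all have vortices when $T\ge T_c+C\gamma^2$. ∎

## 7. Proof of Theorem C

We first work at $\delta=b=0$. Here $P=x(1-x)$, we may take $\phi^*=\phi$ and $g^*=g$, and both functions are even in $y=x-\frac12$. Also
$$\Lambda=\min\frac{\|M\phi\|^2\langle Mg,g\rangle}{\langle\phi,g\rangle^2},\tag{14}$$
the minimum being over all pairs satisfying the wall conditions. The trial functions $x^2(1-x)^2$ and $x(1-x)$ give
$$T_0(k)\le\tfrac{28}{27}(504+24k^2+k^4)(1+10/k^2).\tag{15}$$
Since $L\ge1/3$, some admissible wavenumber lies in $[\pi,3\pi]$, so its square lies in $[9,89]$. Hence
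$$T_*\le\tfrac{28}{27}\cdot10561\cdot\tfrac{19}9<24000<(16\pi^2)^2 .$$
Put $m=\Lambda^{1/3}$. By (6), $m\ge\pi^2+k^2$. Thus $m^2<T_*$, and $m<16\pi^2$.

**Lemma 6.** At $\delta=b=0$:

1. $mg>\phi$ on $(0,1)$;
2. $u(\frac12)<0$, and $\phi'>0$ on $(0,\frac12)$;
3. $Yu'+2u<0$ wherever $u\ge0$.

*Proof.* The even function $f=mg-\phi=(m-M)g$ satisfies $(M^2+mM+m^2)f=0$. So $f=\operatorname{Re}(A\cosh\nu y)$, where $A\in\mathbb C$, $\nu^2=k^2+me^{i\pi/3}$ and $\nu$ lies in the first quadrant. Since
$$2(\operatorname{Im}\nu)^2=|\nu^2|-\operatorname{Re}\nu^2\le m/2,$$
we have $\operatorname{Im}\nu<2\pi$. So $F=\cosh\nu y$ has positive imaginary part for $0<y\le\frac12$. Its argument is strictly increasing, because $(\operatorname{Im}\bar FF')'=|F|^2\operatorname{Im}\nu^2>0$. Hence $f$ has at most one zero with $0\le y\le\frac12$, and that zero is on the wall. Near the wall $f>0$, since $g$ vanishes to first order and $\phi$ to second order. This proves 1.

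It follows that $u=\phi''$ satisfies
$$u''=2k^2u+m^3g-k^4\phi>2k^2u\quad\text{on }(0,1).$$
So $u$ has no nonnegative interior local maximum. Since $u(0)>0$ and $\int u=0$, the set $\{u<0\}$ is an interval $(a,1-a)$. This and $\phi'(0)=\phi'(\frac12)=0$ give 2.

On $[0,a]$ the function $u$ is strictly convex, with $u(a)=0$ and $u'(a)<0$. Hence $u(x)+(\frac12-x)u'(x)<0$ there. As $Y=1-2x$, symmetry gives 3. ∎

**Proof of (a).** At $\delta=b=\gamma=0$, (1) is the Bénard system, and we use its classical energy structure, as in [1]. By (14), the form
$$\mathcal Q(U)=\|\Delta\psi\|^2+T_*\|\nabla\theta\|^2-2T_*(\psi,\theta_z)$$
is nonnegative, with null space $\ker\mathcal L_{T_*}$. For a steady solution the energy identities give $\mathcal Q(U)=(T-T_*)(\psi,\theta_z)$. Inserting $U=\epsilon e+\epsilon^2e_2+\cdots$ shows that $\ell$ is a positive multiple of $\mathcal Q(e_2)$.

Now $\mathcal L_{T_*}e_2=-\mathcal N(e,e)$, and the second component of $\mathcal N(e,e)$ has $z$-average
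$$\tfrac12k^2(\phi g)'\not\equiv0.\tag{16}$$
So $e_2$ is not in the kernel, and $\ell>0$. By continuity this holds for small $\delta,b$. Formula (5) now gives (a), except for the claim about large $L$ in case (E) with $K$ odd.

For that claim, let $e_{11}$ be the coefficient of $\epsilon\gamma$ in $U$. Then
$$\mathcal L_{T_*}e_{11}=-\mathcal Ce,\qquad \beta\,(\mathcal Be,e^*)=(\mathcal Ce_2+2\mathcal N(e,e_{11}),e^*).$$
The function $e_2$ has only the wavenumbers $0$ and $2k$, and only these two modes of $e_{11}$ contribute. The corresponding Fourier coefficients of $\mathcal Ce$, and also $L^{-1}(\mathcal Ce_2,e^*)$, are averages over $(0,K\pi/k)$ of functions that change sign under $z\mapsto z+\pi/k$. Hence $\beta=\beta_1(k,W_0)/K$. The function $\beta_1$ is continuous wherever $T_0(2k)>T_0(k)$.

As $L\to\infty$, $k$ accumulates only at global minimisers of $T_0$. The first eigenvalue of the clamped beam is $(4.73\ldots)^4>500$, so (14) gives
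$$T_0(k)\ge(500+2\pi^2k^2+k^4)(1+\pi^2/k^2).$$
This bound is convex in $k^2$ and exceeds $1800$ at $k^2=5$ and $k^2=20$. By (15), $T_0(\sqrt{10})<1751$. So every global minimiser has $5<k^2<20$, and hence $T_0(2k)>T_0(k)$. Thus $\beta\to0$ as $L\to\infty$, while $\ell\kappa_\pm$ stays bounded below. For large $L$ we get $|\beta|<\ell\kappa_\pm$, and this persists for small $\delta,b$. ∎

**The constant $\ell$ for general gaps.** For all parameters, $\ell\,(\mathcal Be,e^*)=2(\mathcal N(e,e_2),e^*)$. The two modes of $e_2$ solve linear ordinary boundary value problems with analytic data. By Cramer's rule, $\ell$ is a quotient of analytic functions of $(\delta,b,k)$ on the connected parameter set. The numerator is not identically zero, by (a). So $\ell\ne0$ for almost every $(\eta,\mu,L)$.

**Proof of (b).** Define $w,u,R$ using $\phi_j$ in place of $\phi$. By Lemma 6 and continuity, there is $\tau>0$ such that the following holds for all small $\delta,b,\epsilon,\gamma$.

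- On $|y|\le\tau$ we have $u<0$ and $Pu-Yw<0$. Hence $\rho^2W^2(q_j)_s=Wu-Yw<0$.
- On $\tau\le|y|<\frac12$ we have $Yw>0$, and $R_s<0$ wherever $u\ge0$.

At a critical point of $q_j$ in the second region, (7) gives $R=q_j$. So $u=Yq_j>0$ there, and $(q_j)_{ss}=P_sR_s/W$ with $R_s<0$. Every interior critical point in the left half is therefore a nondegenerate maximum, and every one in the right half is a nondegenerate minimum. In particular there is at most one in each half.

If $W_0=0$, then $q_j'<0$ on both walls by Lemma 4, so $q_j'<0$ everywhere. If $W_0>0$, then $q_j$ has exactly one maximum and one minimum. By (10), every $|\epsilon|>\epsilon_j$ gives the wall pattern or the interior pattern respectively, with no other zeros of $h_j'$. ∎

**Proof of (c).** Let $\delta=0$ and $b>0$. Write $f^\circ(x)=f(x)-f(1-x)$ on $[0,\frac12]$, and consider the closed cone $\{f\ge0,\ f^\circ\ge0\}$. It is preserved by multiplication by $\omega=1-bx$, and by $G_2$.

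It is also preserved by $G_4$. Indeed $v=(G_4f)^\circ$ solves $M^2v=f^\circ$, with $v=v'=0$ at $0$ and $v=Mv=0$ at $\frac12$. So $Mv$ is orthogonal to $\sinh k(\frac12-x)$ on $[0,\frac12]$. If $f^\circ\not\equiv0$, the proof of Lemma 2 gives $\{Mv<0\}=[0,a)$, then $v>0$ and $v''(0)>0$.

The eigenfunction $g$ is a limit of normalised iterates of $G_2G_4\omega$ applied to $x(1-x)$, so it lies in the cone. Then $(\omega g)^\circ>0$ on $(0,\frac12)$, and so $\phi''(0)>\phi''(1)$. By the proof of (b), these two numbers are $1/\kappa_+$ and $1/\kappa_-$. The inequality persists for small $\delta$. ∎

**Proof of (d).** We have $c/\gamma=c_1+O(\epsilon^2+\gamma^2)$, where $(\mathcal Ce+c_1\mathcal Se,e_z^*)=0$. At $\delta=b=0$, integration by parts turns this into
$$(c_1-W_0)\int\mathcal E=\int P\mathcal E-\int\phi^2,\qquad \mathcal E=\phi'^2+k^2\phi^2+\Lambda g^2 .$$
By Lemma 6, $\mathcal E\ge m\phi^2$, and $m>6$. Both $P$ and $\phi^2$ decrease in $|y|$, so Chebyshev's inequality gives $\int P\phi^2\ge\frac16\int\phi^2$. Therefore $0<c_1-W_0<\frac14=P(\frac12)$.

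In the frame of the wave the flow is steady, with stream function $\Psi-cs$. The reduction of Section 5 applies to $h_j-cs$, whose derivative is $\rho(\gamma W-c)-\sigma_j|\epsilon|\phi_j'$. This is negative on both walls, and positive at the zero of $\phi_j'$ near $x=\frac12$. So $h_j-cs$ has both an interior minimum and an interior maximum, and one of them gives a centre. ∎

**Proof of (e).** We follow the attractor argument of [1]. We use the standard smoothing and attractor theory for two-dimensional Navier–Stokes systems [11], and the centre manifold theorem with asymptotic phase [12].

*Uniform bounds.* Test the equation for $\theta-s$ with $\rho(\theta-s)_+^3$ and with $\rho(\theta-s+S)_-^3$. Poincaré's inequality absorbs the term with $\gamma$. So the excess of $\theta-s$ beyond $[-S,0]$ decays exponentially in $L^4$. The centrifugal term is thus eventually the $z$-derivative of a function bounded in $L^2$, uniformly in the data. The energy and uniform Gronwall estimates then give global attractors bounded in $H^3\times H^2$, uniformly in the parameters.

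*The limit.* At $\delta=b=\gamma=0$ and $T=T_*$,
$$\tfrac12\tfrac d{dt}\big(\|\nabla\psi\|^2+T_*\|\theta\|^2\big)=-\mathcal Q(U).$$
So the $\alpha$-limit set of a complete bounded orbit is an invariant subset of $\ker\mathcal L_{T_*}$. By (16) it is $\{0\}$, and then the orbit is zero. By compactness, the attractors shrink to $\{0\}$ as the parameters approach these values.

*Convergence.* The limiting linearisation is self-adjoint and nonpositive, with a spectral gap below $0$. For nearby parameters there is therefore, in a fixed neighbourhood of $0$, a centre manifold that attracts with asymptotic phase. Every solution eventually stays in that neighbourhood.

In case (E) the manifold is one-dimensional, so every solution converges to a small equilibrium. In case (P) it is two-dimensional and translation invariant, so the amplitude obeys an autonomous scalar equation. Every solution then converges to $0$ or to the circle of translates of a small, slow travelling wave. Proposition 1 identifies these limits.

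The real part of the critical eigenvalue vanishes at $T_c$. Its $T$-derivative is positive at the limit, by (9) and $d(k)>0$, and hence nearby. So $0$ is unstable for $T>T_c$.

*The pattern.* Parabolic smoothing bounds all time derivatives for large $t$. Elliptic estimates and interpolation then give convergence of $\psi$ in $C^3$, and in every $C^n$ norm away from the ends. The reduction of Section 5 uses only closeness in these norms, so it applies to $\psi(t)$. For $|\epsilon|\ne\epsilon_j$ the sign pattern of (10) is stable under such perturbations. ∎

## 8. Proof of Theorem D

Since $k\ge\pi/L$, it suffices by Theorem A to show that $\max(-q)>|q(1)|$ for large $k$. This does not depend on the normalisation, so take $\max\phi=1$. Note that $\omega$ is strictly decreasing.

*An upper bound for $\Lambda$.* Let $f=(x(\frac14-x))_+^{20}$. At small distance $t$ from an end of its support, $D^if\sim a_it^{-2i}f$ with $a_i=20\cdot19\cdots(21-2i)$. We have $3a_2^2<4a_1a_3$, because $3\cdot18\cdot17<4\cdot16\cdot15$. So
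$$M^3f-k^6f=-(3k^4Df-3k^2D^2f+D^3f)\le0$$
for all $k$, in fixed neighbourhoods of the two ends. On the rest of the support, $M^3f=(1+o(1))k^6f$. Pairing $M^3g=\Lambda\omega g$ with $f$ therefore gives
$$\Lambda\le(1+o(1))\,k^6/\omega(\tfrac14).$$

*Decay towards the outer wall.* Let $v=e^{-\sqrt k\,x}$ and $A=\max(\phi/v)$. The maximum principle gives $G_21\le k^{-2}$ and $G_2v\le(1+o(1))k^{-2}v$. Use the first bound for $x\le\frac12$ and the second for $x\ge\frac12$. This gives
$$\omega g\le(1+o(1))\,k^{-2}\max\big(e^{\sqrt k/2},\ \omega(\tfrac12)A\big)\,v .$$
By Lemma 2, $\phi\le\Lambda G_2^2(\omega g)$. Hence
$$A\le\frac{1+o(1)}{\omega(\frac14)}\max\big(e^{\sqrt k/2},\ \omega(\tfrac12)A\big).$$
Since $\omega(\frac12)<\omega(\frac14)$, we get $A\le Ce^{\sqrt k/2}$. So $\phi$ and $g$ are $O(e^{-\sqrt k/4})$ on $[\frac34,1]$.

The coefficients of (2) grow only polynomially in $k$. Interpolation on $[\frac34,1]$ therefore gives $\phi''(1)\to0$, that is, $q(1)\to0$. On the other hand, $\phi(x)=\int_x^1(-q)\rho P$, so
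$$\max(-q)\ge\Big(\int_0^1\rho P\Big)^{-1}.$$
Thus $\max(-q)>|q(1)|$ for large $k$. ∎
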